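# Absence of a net slope above the directed percolation threshold in a stochastic sandpile automaton

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the directed sandpile automaton of Lübeck, Usadel and Tadić, which combines a critical slope rule with a critical height rule applied with probability $p$. Simulations indicate that its net slope vanishes for $p>p_c\approx0.293$. We prove that it vanishes for every $p>p_*$, where $p_*$ is the threshold of directed site percolation on the $(2+1)$-dimensional body-centred cubic lattice. Numerically $p_*\approx0.3446$, and rigorously $p_*\le1/2$. The result holds for the original parallel dynamics on the $L\times L$ lattice and for every critical slope $\sigma_c\ge3$. It controls each individual height: in the steady state, with overwhelming probability, all heights at depth $i$ are below $\varepsilon i+L^\varepsilon$. For $p<p_*$ we show that the slope rule carries a positive fraction of the current, uniformly in $\sigma_c$.

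**Keywords**

Self-organized criticality, sandpile automata, nonequilibrium phase transition, directed percolation

## 1 Introduction

Slowly driven sandpiles are the standard examples of self-organized criticality (Bak 1987). Their steady states depend on the toppling condition. A critical height rule gives a flat pile, as in the exactly solved directed model (Dhar 1989). A critical slope rule gives a pile whose height is proportional to its size.

Lübeck, Usadel and Tadić introduced an automaton with both rules, in which the height rule acts only with probability $p$ (Lübeck 1995). For $\sigma_c=8$ their simulations show a transition from zero to positive net slope at $p_c=0.293\pm0.002$. A later numerical study gave the same value (Lübeck 1996).

Stochastic toppling was subsequently related to directed percolation. Tadić and Dhar removed the slope rule and activated only sites that receive a grain. They observed that an avalanche on a well-filled pile is then a $(1+1)$-dimensional percolation cluster, and argued that a steady state exists above the corresponding threshold $0.7055$ (Tadić 1997). Undirected piles with sticky grains were compared with percolation in one more dimension (Vázquez 1999, Mohanty 2002). On the supercritical side these arguments are heuristic. We know of no published proof that the original automaton is flat for any $p<1$.

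Here we prove flatness on most of the range where it was observed. The comparison with percolation is the idea of the works just cited. Because a toppling also activates the two upward neighbours, the relevant process is $(2+1)$-dimensional, although the grains move in one direction.

The comparison alone is not enough, for two reasons. During a parallel avalanche a region can be drained and then refilled abruptly. Also, a high region deep in the pile might remain untouched for a time exponential in its depth. We overcome both by showing that the probability of leaving behind a height $K$ decays faster than any exponential in $K$.

## 2 Model and Percolation Process

The sites are $x=(i,k)$ with $1\le i\le L$, $k\in\mathbb Z/2L\mathbb Z$ and $i+k$ even. This is the $L\times L$ lattice of (Lübeck 1995) with the horizontal coordinate doubled. The neighbours of $x$ are $(i\pm1,k\pm1)$, and those in row $i+1$ are its *children*. The *cone* of $x$ consists of $x$ and all its descendants. Row $L+1$ is a sink kept at height $0$.

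We take $h_c=2$, fix an integer $\sigma_c\ge3$, and put $m=\sigma_c-1$. The edge from $x$ to a child $y$ is *steep* if $h(x)-h(y)\ge\sigma_c$. A pile is *stable* if it has no steep edge. In that case $h(i,k)\le m(L+1-i)$.

The state at time $t$ is a pile $h_t$ and a set $A_t$ of activated sites. Initially $h_0$ is stable and $A_0=\emptyset$. Let $\omega(x,t)$ be independent coins, equal to $1$ with probability $p$. Step $t$ is as follows.

* If $A_t=\emptyset$, a grain is added at a uniformly chosen top site $x$, and $A_{t+1}=\{x\}$.
* Otherwise all $x\in A_t$ act in parallel, each seeing $h_t$ and its own moves. First $x$ drops single grains along steep edges until neither of its downward edges is steep. Then, if its height is at least $2$ and $\omega(x,t)=1$, it gives one grain to each child (a *height toppling*). The set $A_{t+1}$ consists of the neighbours of the sites that lost a grain.

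In (Lübeck 1995) the drops alternate between two steep edges. Any fixed rule for their order, possibly randomized independently of the coins, is allowed here.

Let $0=e_0<e_1<\dots$ be the times with $A_t=\emptyset$, and let $h^{(n)}=h_{e_n}$ be the pile after $n$ avalanches. We use four elementary facts.

**(F1)** Only sites of $A_t$ lose grains in step $t$, and a site that gains a grain belongs to $A_{t+1}$. All sites of $A_t$ lie in rows of one parity.

**(F2)** If $x\in A_t$, no edge from $x$ to a child is steep at time $t+1$, since by parity $x$ gains nothing and its children lose nothing. Any other edge can become steep only through a move that activates its upper end. Hence the upper end of a steep edge is always activated, and every $h^{(n)}$ is stable.

**(F3)** For large $L$, $e_n-e_{n-1}<L^5$. Indeed, $\Phi=\sum_x(L+1-i)h(x)$ is at most $mL^4+L$ after an addition, and each move of a grain lowers it by one.

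**(F4)** If $x\in A_t$, $h_t(x)\ge2$ and $\omega(x,t)=1$, then $x$ makes a height toppling and activates its neighbours. This is because a slope drop leaves at least $\sigma_c-1\ge2$ grains.

The piles $h^{(n)}$ form a finite Markov chain. Let $\pi$ be any stationary law, and $\langle h(i)\rangle$ the mean height of row $i$ under $\pi$. The order parameter of (Lübeck 1995) telescopes to

$$\langle\sigma\rangle=\frac{\langle h(20)\rangle-\langle h(L-19)\rangle}{L-40}.\tag{1}$$

An *open path* from $(x,t)$ is a nearest-neighbour walk $x_0=x,x_1,\dots$ with $\omega(x_v,t+v)=1$ for all $v$. By (F4), activity follows an open path as long as the heights it meets are at least $2$. On the infinite lattice these paths form directed site percolation on the body-centred cubic lattice. Let $p_*$ be its threshold. The numerical value $p_*\approx0.34457$ (Grassberger 1989) is used only for comparison.

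For a set $X$ of sites in even rows of the infinite lattice, let $\xi^X_t$ be the set of endpoints of walks $x_0\in X,\dots,x_t$ with $\omega(x_v,v)=1$ for $1\le v\le t$. Write $\xi_t$ when $X$ contains all such sites. For $p>p_*$ there are $c,v_0>0$ with the following properties (Hartarsky 2022, Theorems 4.3 and 1 of the arXiv version, building on Bezuidenhout 1990).

**(P1)** The process $\xi^X$ dies out with probability at most $e^{-c|X|}$.

**(P2)** Almost surely on survival of $\xi^{\{x\}}$, the sets $\xi^{\{x\}}_t$ and $\xi_t$ agree within distance $v_0t$ of $x$ for all large $t$.

In (P2) we use that the limit shape is convex, symmetric and has interior points, so that it contains a disc around the origin.

## 3 Results

**Theorem 1.** *Let $\sigma_c\ge3$, $p>p_*$ and $\varepsilon>0$. For all large $L$, each of the following has probability at least $1-e^{-L^\varepsilon}$.*

*(a) Under any stationary law, $h(i,k)<\varepsilon i+L^\varepsilon$ at all sites.*

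*(b) Starting from the empty lattice, all heights of all piles $h^{(n)}$ with $n\le e^{L^\varepsilon}$ are below $L^\varepsilon$.*

*Moreover $p_*\le1/2$.*

Since heights never exceed $mL$ in a stable pile, part (a) and Eq. (1) give

$$\langle\sigma\rangle=O(L^{-1+\varepsilon}),\qquad \max_i\,\langle h(i)\rangle/L\to0 .$$

Thus there is no net slope in any macroscopic part of the pile, and $p_c\le p_*$. Part (b) covers the protocol of (Lübeck 1995), which adds about $L^3$ grains to the empty lattice.

Each grain moves $L$ times before it leaves, so a stationary avalanche contains $L$ moves on average. The next result shows that below $p_*$ the height rule cannot supply almost all of them, however large $\sigma_c$ is.

**Theorem 2.** *For $p<p_*$ there is $\chi<\infty$, depending only on $p$, such that a stationary avalanche contains on average at least $(L-2\chi)/(1+8\chi)$ slope drops.*

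Until the proof of Theorem 2 we fix $p>p_*$.

### Two properties of the automaton

The first lemma replaces the slope constraint while an avalanche is running.

**Lemma 1.** *Let $y$ lie in the cone of $x$, at most $v$ rows below $x$ and above row $L$. If $h_t(x)\ge(2m+6)4^v$, then $h_{t+v}(y)\ge2$.*

*Proof.* Suppose an activated site above row $L$ has height $H$, drops $a_1$ and $a_2$ grains to its children, and is left with $H'$. Let the last drop go to the first child. Just after any drop, the site is at least as high as the receiving child. Hence $H'\ge a_1$ and $H\ge2a_2$. From $H=H'+a_1+a_2$ we get $H'\ge H/4$. Allowing for a height toppling, $h_{t+1}(z)\ge h_t(z)/4-2$ for every $z$ above row $L$.

Let $z'$ be a child of $z$, also above row $L$. By (F2), $h_{t+1}(z')\ge h_{t+1}(z)-m$ if $z\in A_t$, and $h_t(z')\ge h_t(z)-m$ otherwise. In both cases $h_{t+1}(z')\ge h_t(z)/4-(m+2)$. Iterating,
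$$h_{t+v}(y)\ge4^{-v}h_t(x)-\tfrac43(m+2)\ge2.\qquad\square$$

The second lemma bounds the time for which a site can be shielded.

**Lemma 2.** *Let $N_i=\lceil6L(2/p)^i\rceil$. From any stable pile, a given site $y$ in row $i$ stays unactivated during $N$ avalanches with probability at most $2^{-\lfloor N/N_i\rfloor}$.*

*Proof.* Choose a downward path $y_1,\dots,y_i=y$ from the top row. Let $\tau$ be the minimum of $e_{N_i}$ and the first activation time of $y$. Among the steps before $\tau$, let $\nu$ count all additions, $X_0$ the additions at $y_1$, and $X_j$ the height topplings of $y_j$. Then $\mathbb EX_0=\mathbb E\nu/L$ and $X_{i-1}\le1$.

Each event counted by $X_{j-1}$ gives $y_j$ a grain and activates it. From one such activation to the next, both included, $y_j$ is activated at least once with height at least $2$. Otherwise it would lose nothing and would have two grains at the second activation.

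There are therefore at least $(X_{j-1}-2)/2$ such activations before $\tau$, each with a fresh coin. By (F4), $\mathbb EX_j\ge\frac p2\mathbb EX_{j-1}-p$. Iteration gives $1\ge(p/2)^{i-1}\mathbb E\nu/L-2$, so $\mathbb E\nu\le N_i/2$. If $y$ is not activated then $\nu=N_i$, which has probability at most $1/2$. The Markov property completes the proof. $\square$

### Long-lived activity in a narrow track

The next two lemmas use a standard block construction and contour argument (Bezuidenhout 1990, Durrett 1984). For even $a$, define the cells
$$\Lambda_u=\{(i,k):ua\le i<(u+1)a,\ 0\le k<a\},\qquad u\in\mathbb Z .$$
Fix an integer $\kappa\ge\max(1,3/v_0)$, and put $T=\kappa a$ and $\eta=2^{-32(2\kappa+1)}$.

**Lemma 3.** *There are $M$ and an even $a$ with $a^2/4\ge M$ such that, for every set $X$ of $M$ sites in even rows of $\Lambda_0$, with probability at least $1-\eta$ the set $\xi^X_T$ has at least $M$ sites in each of $\Lambda_{-1}$ and $\Lambda_1$.*

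*Proof.* Choose $M$ with $e^{-cM}\le\eta/2$. By (P1), some $x\in X$ survives except with this probability. Both target cells lie within distance $3a\le v_0T$ of $x$. By (P2), $\xi^X_T$ then agrees with $\xi_T$ on both cells, up to a probability that tends to zero as $a\to\infty$, uniformly in $X$.

Let $Y$ be a set of sites in even rows. Reversing time and applying (P1) to the open sites of $Y$ gives
$$\mathbb P(\xi_T\cap Y=\emptyset)\le(1-p+pe^{-c})^{|Y|}.$$
Divide the even-row sites of each target cell into $M$ nearly equal parts and let $a\to\infty$. $\square$

Fix these constants and put $w=T+a$. Take a site $y$ as the origin of coordinates. Its *track* is the strip $|k|\le w$.

For an integer $b\ge4$ let $d=2w+(2b+1)a$. The *box* of $y$ is the part of the track with $0\le i\le d$. Let $F$ be the event that all coins in the box at times $0,\dots,d$ equal $1$, and put $\theta=\mathbb P(F)>0$.

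Given an integer $\ell$ and an interval $I$ of rows, put $s=40\kappa\ell$. A *run* is an open path from $(y,0)$ of length $L^5$ that stays in the track, lies in the cone of $y$ up to time $s$, and lies in the rows $I$ from time $s$ on.

**Lemma 4.** *For every $\delta'>0$ there is $b$ such that the following holds for all large $\ell$ and $L$. If $I\supset[8\ell,21\ell]$ and $I$ has at least $\ln^2L$ rows, then $\mathbb P(\text{no run}\mid F)\le\delta'$.*

*Proof.* Shift all cells down by $2w$ rows. A walk of $T$ steps from a cell stays in the track. If the cell has $u\ge0$, it also stays in the cone of $y$. On $F$, every even-row site of $\Lambda_0,\dots,\Lambda_{2b}$ is reached at time $d$ by an open path inside the box and the cone. Such a path first oscillates between $y$ and a child, and then descends.

Let level $j$ correspond to time $d+jT$, and let $j_0=\lfloor(s-d)/T\rfloor$. Let $u_-$ and $u_+$ be the extreme indices of the cells from which all walks of $T$ steps stay in the rows $I$. Since $j_0a=40\ell+O(1)$, for large $\ell$ we have $u_-\le j_0/4$ and $2b+j_0/2\le u_+$. Define two walls by
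$$f(j)=\begin{cases}j/4,&j\le j_0,\\ \max\{u_-,\ j_0/4-(j-j_0)/2\},&j>j_0,\end{cases}\qquad g(j)=\min\{2b+j/2,\ u_+\}.$$
Both are $\frac12$-Lipschitz, and
$$W(j):=g(j)-f(j)\ge\min\{2b+j/4,\ u_+-u_-\}.\tag2$$

Call the points $(0,0),(2,0),\dots,(2b,0)$ *wet*. Each wet point $(u,j)$ carries a set of $M$ sites of $\Lambda_u$ reached at level $j$, chosen by a fixed rule. It is *good* if the event of Lemma 3 occurs for this set during the next $T$ steps, and *bad* otherwise. The point $(u,j+1)$ is wet if $f(j+1)\le u\le g(j+1)$ and one of $(u\pm1,j)$ is wet and good. By the choice of the walls, a wet point at level $L^5$ yields a run.

Points on one level whose indices differ by at least $2\kappa+1$ use disjoint coins. Conditioning level by level, any $q$ given points are therefore all wet and bad with probability at most $\eta^{q/(2\kappa+1)}=2^{-32q}$.

Suppose no point of level $L^5$ is wet. Surround each wet point by the diamond with corners $(u\pm1,j)$ and $(u,j\pm1)$, drawing $j$ upward. Follow the outer boundary of their union anticlockwise from $(2b+1,0)$ to $(-1,0)$. Every leftward step runs along an upper side of a wet diamond whose successor across that side is not wet. So either the diamond is bad, or the successor lies beyond a wall.

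Consider the arc that begins after the last step caused by the right wall and ends before the next step caused by the left wall. If either step does not exist, use the corresponding end of the contour. Say the arc has $\lambda$ steps and goes from $(u_1,j_1)$ to $(u_2,j_2)$. Then $|u_1-g(j_1)|\le1$ and $u_2\le f(j_2)+1$, so
$$\lambda\ge u_1-u_2\ge W(j_1)-\lambda/2-2 .$$
As $W\ge8$, it follows that $\lambda\ge W(j_1)/2$ and that at least $\lambda/4$ steps go left. These steps identify at least $\lambda/8$ wet and bad points.

There are at most $3\cdot4^\lambda$ such arcs for given $j_1$ and $\lambda$. Hence
$$\mathbb P(\text{no run}\mid F)\le\sum_{j\le L^5}\ \sum_{\lambda\ge W(j)/2}3\cdot4^\lambda16^{-\lambda}\le4\sum_{j\le L^5}2^{-W(j)} .$$
We have $u_+-u_-\ge a^{-1}\ln^2L-O(1)$. By Eq. (2), the right side is at most $C2^{-2b}+o(1)$ with an absolute constant $C$. $\square$

We will start runs at random times chosen by the automaton. Let $\mathcal F_t$ be the history before step $t$. A *test* consists of a deterministic set $V$ of sites, a stopping time $\tau$, and an event $E$ that depends on finitely many coins in $V\times\{0,1,\dots\}$. The test *occurs* if $\tau<\infty$ and the array $(\omega(x,\tau+v))_{x\in V,\,v\ge0}$ lies in $E$. Its *weight* is $\mathbb P(E)$.

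**Lemma 5.** *Finitely many tests with disjoint sets $V$ all occur with probability at most the product of their weights.*

*Proof.* For each test, let $Z_t=\mathbb P(E)$ for $t\le\tau$. For $t>\tau$, let $Z_t$ be the conditional probability of $E$ given the coins in $V$ at times $\tau,\dots,t-1$. Each $Z$ is a bounded martingale. Given $\mathcal F_t$, the variables $Z_{t+1}$ of different tests depend on disjoint coins. Their product is therefore a martingale, and it eventually equals $1$ if all tests occur. $\square$

### The cost of a high site

Fix $\gamma>0$, a site $x$ in row $i_0$, and an integer $K$ with $L^\gamma\le K\le m(L+1-i_0)$. Use coordinates in which $x=(0,0)$, and put
$$R=2\Big\lfloor\frac K{16m}\Big\rfloor,\qquad \ell=\Big\lfloor\frac{\ln K}{80\kappa}\Big\rfloor,\qquad s=40\kappa\ell,\qquad\rho=\lceil\ln^2L\rceil .$$
For large $L$ both $s$ and $\rho$ are much smaller than $R$. All sites used below lie in rows $0$ to $4R$, which are above the last row of the pile.

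Call a site *tall* if its height is at least $K/2$. Since $4^s\le K^{0.7}$, Lemma 1 applies to a tall site for all $v\le s$.

A *column* is a strip $|k-k_c|\le\ell$, where $k_c$ is a multiple of $2\ell+2$ and $|k_c|\le R/2$. The columns are disjoint, and there are at least $K/(40m\ell)$ of them. In a given column, let $S(\beta)$ be the set of sites with $\beta\le i<\beta+\ell$. Let $B(\alpha)=\{\alpha+\ell,\dots,\alpha+\ell+\rho\}$.

Let $\mathcal E(n_0)$ be the event that, for some $n>n_0$, every column has a row $\alpha\in[R,3R]$ such that:

1. all sites of $S(\beta)$, $\beta\in B(\alpha)$, are tall in each of $h^{(n_0+1)},\dots,h^{(n)}$;
2. every site of $S(\alpha-3\ell)$ is activated while tall at some time in $(e_{n_0},e_n)$.

**Lemma 6.** *For every $D>0$ and all large $L$, we have $\mathbb P(\mathcal E(n_0))\le e^{-DK}$, uniformly in $x$, $K$, $n_0$ and the initial stable pile.*

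*Proof.* Assume $\mathcal E(n_0)$ and consider one column. Call it *stocked* at time $t$ if every $S(\beta)$ with $\beta\in B(\alpha)$ contains a tall site.

*Step 1.* We find times $t_-\le t_+$ with $A_{t_+}=\emptyset$, and a row $\beta\in B(\alpha)\cup\{\alpha-3\ell\}$, with two properties. The column is stocked throughout $[t_-,t_+]$, and every site of $S(\beta)$ is activated while tall during $[t_-,t_+)$.

Let $\tau$ be the first time from $e_{n_0}$ on at which the column is not stocked. If $\tau>e_n$, take $t_-=e_{n_0}$, $t_+=e_n$ and $\beta=\alpha-3\ell$.

Otherwise $\tau\in[e_{n'-1},e_{n'})$ for some $n_0<n'\le n$. Take $t_+=e_{n'}$. Let $t_--1$ be the last time before $t_+$ at which the column is not stocked, and choose $\beta$ so that $S(\beta)$ has no tall site at that time. All sites of $S(\beta)$ are tall at time $t_+$. By (F1), each is activated at the moment it becomes tall.

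By (F3), $t_-$ is one of the stopping times $e_{n_0},\tau+1,\dots,\tau+L^5$. In all, there are at most $L^8$ choices for $\alpha$, $\beta$ and this stopping time.

*Step 2.* Let $I=[\alpha+4\ell,\ \alpha+\ell+\rho+s]$. For each row $i\in I$ there is $\beta'\in B(\alpha)$ with $\beta'+3\ell\le i\le\beta'+s$. The part of row $i$ inside the column lies in the cone of every site of $S(\beta')$. By Lemma 1, all column sites in the rows $I$ have height at least $2$ at all times in $[t_-+s,t_+]$.

Let $y\in S(\beta)$ be a site whose track lies in the column. Let $t_y$ be the first time from $t_-$ on at which $y$ is activated and tall, so that $t_y<t_+$. Measured from $y$, the interval $I$ satisfies the hypotheses of Lemma 4.

There is no run from $(y,t_y)$. Such a run would meet only heights at least $2$ until time $t_+$. For its first $s$ steps this follows from Lemma 1 applied to $y$, and afterwards from the preceding paragraph. By (F4) it would carry the activity either to time $t_+$ or through $L^5$ steps. The first contradicts $A_{t_+}=\emptyset$, and the second contradicts (F3).

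*Step 3.* Let $0<\delta<1$. Choose $b$ by Lemma 4 with $\delta'=\delta/(2+2\ln(2/\delta))$, and let $r=\lceil\theta^{-1}\ln(2/\delta)\rceil$. For large $L$ the column contains $J\ge\ell/(2w)$ disjoint tracks. On the central line of each track, mark $r$ sites of $S(\beta)$ whose boxes are disjoint. By Step 2, each track satisfies one of two alternatives.

* For every marked $y$, the event $F$ fails at time $t_y$. These are $r$ tests in disjoint boxes, whose weights have product $(1-\theta)^r\le\delta/2$.
* For some marked $y$, the event $F$ occurs at time $t_y$ but there is no run. For given $y$ this is one test on the track. The sum of these $r$ weights is at most $r\theta\delta'\le\delta/2$.

Now expand over the choices in Step 1 for each column, and over the alternatives for each track. This covers $\mathcal E(n_0)$ by events each of which is an intersection of tests on disjoint sets. By Lemma 5,
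$$\mathbb P(\mathcal E(n_0))\le\big(L^8\delta^J\big)^{\#\text{columns}}.$$

For large $L$ we have $\ln L\le100\kappa\ell/\gamma$. The constants $\kappa$ and $w$ do not depend on $\delta$. We may therefore fix $\delta$ so small that $L^8\delta^J\le e^{-40mD\ell}$, which gives the claim. $\square$

### Proof of Theorem 1

Keep the notation above, and suppose $h^{(n)}(x)\ge K$. Call a site $(i,k)$ *raised* if its height is at least $K-mi$. Raised sites in rows $0$ to $4R$ are tall. In a stable pile, the cone of a raised site is raised. In particular the cone of $x$, which contains $x^*=(2R,0)$, is raised in $h^{(n)}$.

*Case A: $x^*$ is not raised in some earlier pile.* Let $h^{(n_0)}$ be the last such pile. We show that $\mathcal E(n_0)$ occurs.

Let $\Pi$ be the set of sites raised in all of $h^{(n_0+1)},\dots,h^{(n)}$. It contains $x^*$, and it contains the cone of each of its sites. Consider the central line of a column. The site $z_0=(2R-|k_c|,k_c)$ has $x^*$ in its cone, so it is not raised in $h^{(n_0)}$. The site $(2R+|k_c|,k_c)$ belongs to $\Pi$.

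Going down the line from $z_0$, let $z=(\alpha,k_c)$ be the first site in $\Pi$. Then $3R/2\le\alpha\le5R/2$. The sets $S(\beta)$, $\beta\in B(\alpha)$, lie in the cone of $z$. This gives condition 1.

The site $z'=(\alpha-2,k_c)$ is not raised in at least one of $h^{(n_0)},\dots,h^{(n)}$. This holds by the choice of $z$ if $z\ne z_0$, and because $z_0$ lies in the cone of $z'$ if $z=z_0$. Every site of $S(\alpha-3\ell)$ has $z'$ in its cone, so it is not raised in that pile either. But it lies in the cone of $x$, so it is raised in $h^{(n)}$. By (F1) it is activated at the moment it becomes raised. This gives condition 2.

*Case B: $x^*$ is raised in all of $h^{(0)},\dots,h^{(n)}$.* Suppose also that every site in rows $0$ to $4R$ is activated before $e_n$. Take $\alpha=3R$ in every column. All the sets in conditions 1 and 2 then lie in the cone of $x^*$. A site cannot lose grains before its first activation, so these sites are tall when first activated. Hence $\mathcal E(0)$ occurs.

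For part (b) take $\gamma=\varepsilon$, $K=\lceil L^\varepsilon\rceil$ and $D=3$. Only Case A is possible from the empty lattice. Summing Lemma 6 over $x$ and $n_0$ bounds the probability of failure by $L^2\lceil e^{L^\varepsilon}\rceil e^{-3K}\le e^{-L^\varepsilon}$.

For part (a), start the chain from $\pi$. For $x$ in row $i_0$ take $K=\lceil\varepsilon i_0+L^\varepsilon\rceil$. If $K>m(L+1-i_0)$, the height $K$ is impossible. Otherwise take $n=5KN_{i_0+K}$. Since $i_0\le K/\varepsilon$, we have $n\le e^{CK}$ with $C=C(p,\varepsilon)$. Cases A and B, Lemma 2, and Lemma 6 with $D=C+3$ give
$$\pi\big(h(x)\ge K\big)\le ne^{-DK}+L^22^{-5K}\le2L^2e^{-3K}.$$
Summing over the $L^2$ sites proves (a).

It remains to bound $p_*$. Project the percolation process onto the row coordinate, level by level, keeping one reached site $(i,k)$ for each occupied point $(i,t)$. For each $(i',t+1)$ adjacent to an occupied point, choose one such point. Declare $(i',t+1)$ occupied if one of the two sites $(i',k\pm1)$ is open at time $t+1$.

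Different points use different coins. The projection is therefore $(1+1)$-dimensional directed site percolation with parameter $1-(1-p)^2$. It survives when this parameter exceeds $3/4$ (Liggett 1995), that is, when $p>1/2$. $\square$

### Proof of Theorem 2

Let $\chi$ be the mean number of space-time points reached by open paths from one point of the infinite lattice. It is finite for $p<p_*$ (Aizenman 1987). The corresponding mean on the cylinder is no larger, because its level-by-level exploration lifts to the plane, as in (Benjamini 1996).

Call $(z,t)$ a *source* if $z$ was activated in step $t-1$ by an addition or by a neighbour that made a slope drop. Trace any height toppling back through the relaxations that caused it. This shows that it is the end of an open path from a source of the same avalanche. Whether $(z,t)$ is a source is independent of the coins at times $t,t+1,\dots$

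Let $\mathcal H$ and $\mathcal S$ be the mean numbers of height topplings and slope drops in a stationary avalanche. The mean number of sources is at most $1+4\mathcal S$, so $\mathcal H\le\chi(1+4\mathcal S)$. Stationarity of $\Phi$ gives $2\mathcal H+\mathcal S=L$. Eliminating $\mathcal H$ proves the theorem. $\square$

## 4 Conclusions

The flat phase of the automaton, previously observed in simulations, is established on the $L\times L$ lattice for all $p>p_*\approx0.3446$ and all $\sigma_c\ge3$. The conclusion is stronger than the vanishing of the order parameter, because it excludes a macroscopic height at any site. It also shows that the transition point is at most $p_*$, far below the $(1+1)$-dimensional threshold proposed for the variant of Tadić and Dhar.

Below $p_*$, slope drops carry a fraction of the current that stays positive as $\sigma_c\to\infty$. The flat states seen numerically between $0.293$ and $p_*$ therefore depend on the slope rule for their transport.

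We have not proved flatness in that interval, nor that the net slope is positive at small $p$. The exponent of the order parameter and the fractal dimension of the relaxation clusters also remain known only numerically.
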